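\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gr}{\operatorname{gr}}
\renewcommand{\ker}{\operatorname{Ker}}

\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}

\begin{document}
\title{Infinite primitive solutions of the Yang-Baxter equation and their groups\thanks{2020 MSC: Primary 16T25, 20B15, 20B27, 20F65. Keywords: Yang-Baxter equation, set-theoretic solution, primitive group, structure group, cube complex.}}
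\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite involutive non-degenerate set-theoretic solution of the Yang-Baxter equation has a solvable permutation group and a virtually abelian structure group, and a non-trivial primitive one has prime cardinality. We study what remains of these restrictions on a countable set. Every oligomorphic permutation group is shown to have the same orbits on $n$-tuples, for all $n$, as the permutation group of a solution. A countable group $H$ embeds in the structure group of a solution if and only if it acts freely on a CAT(0) cube complex. In that case the free product of $H$ and a free group of rank four is both the structure group and the permutation group of a highly transitive solution. Every countable solution embeds in a highly transitive one. We also construct an infinite primitive solution with a solvable permutation group.
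\end{abstract}

\section{Introduction}

Drinfeld \cite{Dr} proposed the problem of finding the set-theoretic solutions of the Yang-Baxter equation. These are the pairs $(X,r)$, where $X$ is a set and $r$ is a permutation of $X\times X$ satisfying
$$r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}.$$
Write $r(x,y)=(\sigma_x(y),\gamma_y(x))$. The most studied solutions are those that are involutive ($r^2=\id$) and non-degenerate (all $\sigma_x$ and $\gamma_y$ are bijective). Since the work of Gateva-Ivanova and Van den Bergh \cite{GIVdB} and of Etingof, Schedler and Soloviev \cite{ESS}, such a solution has been approached through two groups: its structure group $G(X,r)$, and the permutation group $\G(X,r)$ generated by the maps $\sigma_x$. Deciding which groups arise in this way is a basic part of the classification problem, see \cite{CJR,JO}.

For a finite set $X$ there are strong restrictions. The group $G(X,r)$ is a Bieberbach group \cite{GIVdB} and $\G(X,r)$ is solvable \cite{ESS}. Answering a question of Ballester-Bolinches, Ced\'o, Jespers and Okni\'nski \cite{CJO} proved that if $\G(X,r)$ is primitive and $|X|>1$, then $\G(X,r)$ is cyclic of prime order. They suggested that solutions should therefore be studied through their imprimitivity blocks. This led to a theory of finite simple solutions \cite{Ca,CO21,CO24,CJKV}, and to the theorem that indecomposable solutions of square-free cardinality are multipermutation solutions \cite{CO23}.

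Much less is known for infinite sets. Rump \cite{R05} showed that his decomposition theorem for square-free solutions does not extend to them. The simple solutions of \cite{CO24} need not be finite, but they come with a system of blocks. Finiteness conditions on solutions are studied in \cite{CPV}, and Chouraqui \cite{Ch} obtained Thompson's group $F$ from a partially defined solution. We are not aware of any description of the groups attached to infinite solutions, or of a result showing how far the approach through blocks can reach.

In this paper we address both questions for countable sets, by proving three results.

The first concerns permutation groups. A permutation group is oligomorphic if it has finitely many orbits on $n$-tuples for every $n$. We prove that \emph{every} oligomorphic group on a countably infinite set has the same orbits on $n$-tuples, for all $n$, as the permutation group of a solution on that set (Theorem~\ref{closure}). So, while the only non-trivial finite primitive groups that occur have prime order, all the infinite oligomorphic primitive groups occur up to closure.

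The second, which is our main result, concerns structure groups. We prove that a countable group $H$ embeds in the structure group of a solution if and only if $H$ acts freely on a CAT(0) cube complex. Moreover, for such a group the free product $H*F_4$, where $F_4$ is free of rank four, is itself the structure group of a highly transitive solution (Theorem~\ref{main}). The same construction embeds every countable solution $(Y,s)$ in a highly transitive solution with structure group $G(Y,s)*F_4$ (Theorem~\ref{embedding}). Hence there is no reduction to imprimitivity blocks for infinite solutions, even when the structure group is finitely presented.

The proof in \cite{CJO} starts from the solvability of $\G(X,r)$, so one might expect that solvability could replace finiteness. Our third result shows that it cannot: we give an explicit infinite primitive solution whose permutation group has derived length at most three (Theorem~\ref{solvable}).

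These results do not classify finite solutions. Nor do they list all the infinite primitive groups that occur, and Proposition~\ref{agl} shows that some do not.

Constructing free groups of permutations by finite approximations is a classical method, see \cite{Mac,McD}, and \cite{CJ} for a related use with regular subgroups. Here the approximations are made on $X$, while the action has to be kept free, and made transitive, on the free abelian group with basis $X$. The main difficulty is to achieve this with finitely many generators.

Section~\ref{prelim} translates the problem into one about regular affine groups. Permutation groups are treated in Section~\ref{perm}, the main result is proved in Section~\ref{high}, and Section~\ref{solv} contains the solvable example.

\section{Preliminaries}\label{prelim}

\noindent{\bf Convention.} By a solution of the YBE we always mean an involutive non-degenerate set-theoretic solution of the Yang-Baxter equation. The underlying set may be infinite.
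\bigskip

Let $(X,r)$ be a solution of the YBE and put $x\cdot y=\sigma_x^{-1}(y)$. Then $\gamma_y(x)=\sigma_x(y)\cdot x$, so $r$ is determined by the maps $\sigma_x$. By \cite[Propositions 1 and 2]{R05}, a family $(\sigma_x)_{x\in X}$ of permutations of $X$ comes from a solution if and only if the map $x\mapsto x\cdot x$ is bijective and
\begin{equation}\label{cycle}
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z)\quad\mbox{for all }x,y,z\in X.
\end{equation}
The structure group and the permutation group of $(X,r)$ are
$$G(X,r)=\gr(X\mid xy=\sigma_x(y)\gamma_y(x)),\qquad \G(X,r)=\gr(\sigma_x\mid x\in X)\subseteq\Sym_X.$$

\begin{definition}
A solution $(X,r)$ of the YBE is primitive if $\G(X,r)$ acts primitively on $X$. It is highly transitive if $X$ is infinite and $\G(X,r)$ is transitive on the $n$-tuples of distinct elements of $X$, for every $n$.
\end{definition}

A highly transitive solution is primitive. A primitive solution with $|X|>1$ is simple, because the fibres of an epimorphism of solutions are blocks.

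We give $\Sym_X$ the topology of pointwise convergence. Two subgroups have the same closure if and only if they have the same orbits on $X^n$ for all $n$. In that case one is primitive if and only if the other is.

Let $\Z^{(X)}$ be the free abelian group with basis $X$. We denote by $\Aff(X)=\Z^{(X)}\rtimes\Sym_X$ the group of the maps $u\mapsto m+\alpha(u)$ of $\Z^{(X)}$, where $m\in\Z^{(X)}$ and $\alpha\in\Sym_X$. We call $\alpha$ the linear part of such a map. By \cite{ESS}, sending $x$ to the map $u\mapsto x+\sigma_x(u)$ identifies $G(X,r)$ with a subgroup of $\Aff(X)$ that acts regularly on $\Z^{(X)}$ (see also \cite[Section 2]{CJO}). The converse is known as well \cite{ESS,JO}. We include the argument because $X$ is infinite.

\begin{lemma}\label{regular}
Let $E$ be a subgroup of $\Aff(X)$ that acts regularly on $\Z^{(X)}$. Then $E=G(X,r)$ for a solution $(X,r)$ of the YBE. Here $\sigma_x$ is the linear part of the element of $E$ that maps $0$ to $x$, and $\G(X,r)$ is the group of linear parts of $E$.
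\end{lemma}

\begin{proof}
Let $g_x\in E$ be the element with $g_x(0)=x$, and let $\sigma_x$ be its linear part. Both $g_xg_{x\cdot y}$ and $g_yg_{y\cdot x}$ map $0$ to $x+y$. So they are equal, and (\ref{cycle}) follows.

Let $z\in X$. We have $x\cdot x=z$ if and only if $g_x(-z)=0$. There is exactly one $g\in E$ with $g(-z)=0$. If $\alpha$ is its linear part, then $g(0)=\alpha(z)$, so $g=g_{\alpha(z)}$. Hence $x\mapsto x\cdot x$ is bijective, and we get a solution. Its structure group is a transitive subgroup of the regular group $E$, so it equals $E$.
\end{proof}

The kernel of $G(X,r)\longrightarrow\G(X,r)$ consists of translations. Thus the two groups are isomorphic whenever $G(X,r)$ has no non-trivial abelian normal subgroup.

\begin{remark}
{\rm The familiar breakpoint cocycle of piecewise linear maps gives a quick illustration, for which we claim no novelty. Let $X=\Z[1/2]$. Let $E$ be the group of the piecewise linear homeomorphisms of $\mathbb R$ that are the identity near $-\infty$, have slopes in $2^{\Z}$, and have finitely many breakpoints, all in $X$. The map
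$$g\longmapsto\sum_{z\in X}\log_2\frac{g'(z+)}{g'(z-)}\;g(z)\in\Z^{(X)}$$
is a cocycle. It is bijective, because the changes of slope of $g^{-1}$ can be prescribed freely and determine $g$. By Lemma~\ref{regular}, $\sigma_x(y)=\max(y,2y-x)$ defines a solution with permutation group $E$. It is primitive, since $E$ is transitive on the $2$-element subsets of $X$.}
\end{remark}

We shall recognize free actions by means of a graph. Let a group $G$ act freely on a set $V$, and let $a_i$, $i\in I$, be injective maps from subsets of $V$ to $V$. The vertices of the \emph{orbit graph} are the $G$-orbits on $V$. For every $i$ and every $f$ in the domain of $a_i$ there is an edge joining $Gf$ and $Ga_i(f)$. We call $f$ the \emph{source} and $a_i(f)$ the \emph{target} of this edge, and both are its \emph{ends}. Loops and multiple edges count as cycles.

An end is \emph{free} if no other end, of the same edge or of another edge, lies in its $G$-orbit. An edge with a free end lies on no cycle. So it may be deleted when checking that the graph is a forest.

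\begin{lemma}\label{forest}
Suppose that all $a_i$ are permutations of $V$ and that the orbit graph is a forest. Let $F$ be the free group on the symbols $a_i$. Then $G*F$ acts freely on $V$, and its orbits correspond to the components of the graph.
\end{lemma}

\begin{proof}
The second assertion is clear. Suppose that a reduced word that is not in $G$ fixes a point. Applying its letters in turn gives a closed walk of positive length. This walk can backtrack only at a subword $a_i^{\mp1}ga_i^{\pm1}$ in which $g\in G$ fixes a point of $V$. Then $g=1$, which is excluded in a reduced word. But a forest has no closed walk of positive length without backtracking.
\end{proof}

Let $\Gamma\subseteq\Sym_X$ be a group. For a finite set $A\subseteq X$, let $\Gamma_{(A)}$ be the pointwise stabilizer of $A$, and let $\acl(A)$ be the union of the finite orbits of $\Gamma_{(A)}$. We say that $\Gamma$ has \emph{finite algebraic closures} if all the sets $\acl(A)$ are finite. This holds if $\Gamma$ is oligomorphic, since then $\Gamma_{(A)}$ has finitely many orbits. If $\acl(A)$ is finite, then its pointwise stabilizer has finite index in $\Gamma_{(A)}$, and so $\acl(\acl(A))=\acl(A)$. A finite set $A$ is \emph{closed} if $\acl(A)=A$.

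The following is the separation lemma of Neumann \cite{Ne}, applied to the action of $\Gamma_{(A)}$ on $X\setminus A$ (see also \cite{Cam}).

\begin{lemma}\label{neumann}
Let $A$ be a finite closed set, and let $B,C$ be finite subsets of $X$. Then there exists $g\in\Gamma_{(A)}$ such that $g(B\setminus A)\cap C=\emptyset$.
\end{lemma}

Our CAT(0) cube complexes may be infinite dimensional and need not be locally finite. Groups act on them by automorphisms, and an action is free if no element other than $1$ fixes a point. We use two standard facts, see \cite{Co}. The distance $d(v,w)$ of two vertices in the $1$-skeleton is the number of hyperplanes that separate them. Also, a group with a bounded orbit of vertices fixes a point, by a theorem of Gerasimov \cite{Ge}. The cocycle in the next proof is that of Niblo and Roller \cite{NR}.

\begin{lemma}\label{cubes}
Let $H$ be a countable group.
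\begin{enumerate}[(a)]
\item If $H$ acts freely on $\Z^{(Y)}$ through a homomorphism $H\longrightarrow\Aff(Y)$, for some set $Y$, then $H$ acts freely on a CAT(0) cube complex.
\item If $H$ acts freely on a CAT(0) cube complex, then there is an action as in (a) with $Y$ countable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The real vector space with basis $Y$, divided into unit cubes, is a CAT(0) cube complex with vertex set $\Z^{(Y)}$. The group $\Aff(Y)$ acts on it and preserves the coordinatewise order. An element that fixes a point stabilizes the smallest cube containing that point. So it fixes the least vertex of this cube.

(b) Let $Y$ be the set of half-spaces. For a vertex $v$, let $\chi_v$ be the characteristic function of the set of half-spaces that contain $v$. Fix $v$, and put $\pi(h)=\chi_{hv}-\chi_v\in\Z^{(Y)}$. Then $u\mapsto\pi(h)+hu$ defines an action of $H$, and the $\ell^1$-norm of $\pi(h)$ is $2d(v,hv)$.

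If $h$ fixes $u$ in this action, then the elements $\pi(h^n)=u-h^nu$ have bounded norm. So $\gr(h)$ has a bounded orbit of vertices, it fixes a point, and $h=1$. Finally, replace $Y$ by a countable $H$-invariant subset that contains the supports of all $\pi(h)$.
\end{proof}

\section{Permutation groups}\label{perm}

\begin{theorem}\label{closure}
Let $X$ be a countably infinite set. Let $\Gamma\subseteq\Sym_X$ be a group with finite algebraic closures, for example an oligomorphic group. Then there exists a solution $(X,r)$ of the YBE such that $\G(X,r)$ and $\Gamma$ have the same closure. If $\Gamma$ has no finite orbits, then the solution can be chosen so that $G(X,r)\cong\G(X,r)$ is a free group.
\end{theorem}

\begin{proof}
Let $X_0=\acl(\emptyset)$, $Y=X\setminus X_0$ and $V=\Z^{(Y)}$. We consider triples $(A,\alpha,m)$, where $A$ is a finite closed set, $\alpha$ is the restriction to $A$ of an element of $\Gamma$, and $m\in V$. Such a triple defines the map $u\mapsto m+\alpha(u)$ from $\Z^{(A\cap Y)}$ to $V$.

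Suppose that we have finitely many triples whose orbit graph, for the trivial group acting on $V$, is a forest. Let $C$ be a finite set that contains all their sets $A$ and $\alpha(A)$ and the supports of all their elements $m$. Then every end is supported in $C$. We claim that each of the following operations leaves the graph a forest.

\begin{enumerate}[(1)]
\item \emph{Adding a point $x$ to the domain of one map $\alpha$.} Let $B=\acl(A\cup\{x\})$. The set $\alpha(A)$ is closed. So, by Lemma~\ref{neumann}, $\alpha$ extends to some $g\in\Gamma$ such that $g(B\setminus A)$ is disjoint from $C\cup B$. Replace the triple by $(B,g|_B,m)$. The new targets are distinct and their supports meet $g(B\setminus A)$. All other ends are supported in $C\cup B$. So the new targets are free.

\item \emph{Adding a point $x$ to the image of one map $\alpha$.} Let $B=\acl(\alpha(A)\cup\{x\})$. Choose $g\in\Gamma$ extending $\alpha$ such that $g^{-1}(B\setminus\alpha(A))$ is disjoint from $C\cup B$. Replace $\alpha$ by the restriction of $g$ to $g^{-1}(B)$. This time the new sources are free.

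\item \emph{Adding a prescribed map $\alpha$.} Given $A$ and $\alpha$, choose $y\in Y$ outside $C\cup A\cup\alpha(A)$, and add the triple $(A,\alpha,y)$. The new targets are the only ends with $y$ in their support, so they are free.

\item \emph{Joining $0$ to a given $m\in V$.} If $m$ is not in the component of $0$, add the triple $(X_0,\id,m)$. This adds a single edge, and that edge joins two different components.
\end{enumerate}

Start with no triples. There are countably many tasks of types (3) and (4), and each triple creates countably many tasks of types (1) and (2). So all tasks can be carried out in one sequence.

In the limit we obtain permutations $\alpha_1,\alpha_2,\dots$ of $X$ and elements $m_1,m_2,\dots$ of $V$. Each $\alpha_i$ lies in the closure of $\Gamma$. By (3), every element of $\Gamma$ agrees with some $\alpha_i$ on any given finite set. Hence $\gr(\alpha_i\mid i\geq1)$ and $\Gamma$ have the same closure.

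The limit graph is a forest, and it is connected by (4). By Lemma~\ref{forest}, the maps $u\mapsto m_i+\alpha_i(u)$ freely generate a subgroup $F$ of $\Aff(X)$ that acts regularly on $V$. The group $F$ normalizes the group of translations by elements of $\Z^{(X_0)}$, and $E=\Z^{(X_0)}\rtimes F$ acts regularly on $\Z^{(X)}=\Z^{(X_0)}\oplus V$. Lemma~\ref{regular} now gives the required solution. If $X_0=\emptyset$, then $E=F$ is free of infinite rank, so it has no non-trivial abelian normal subgroup.
\end{proof}

\begin{corollary}
Every closed primitive oligomorphic group of countably infinite degree is the closure of the permutation group of a primitive solution of the YBE.
\end{corollary}

Examples are the full symmetric group, its wreath products with finite transitive groups in the product action, and the automorphism groups of $(\mathbb Q,<)$ and of the random graph. The affine and projective groups of a space of countably infinite dimension over a finite field are further examples, see \cite{Cam}.

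The hypothesis of Theorem~\ref{closure} cannot be omitted. The last part of the following proof adapts the Sylow argument of \cite{CJO}.

\begin{proposition}\label{agl}
Let $K$ be an infinite algebraic extension of $\mathbb F_p$. Let $\Gamma$ be the $2$-transitive group of the maps $x\mapsto ax+b$ of $K$, with $a\neq0$. Then there is no solution $(K,r)$ of the YBE such that $\G(K,r)$ and $\Gamma$ have the same closure.
\end{proposition}

\begin{proof}
Suppose that there is one. An element of $\Gamma$ is determined by its values at $0$ and $1$, so $\G(K,r)=\Gamma$. Let $N$ be the group of translations of $K$, and identify $\Z^{(K)}$ with the group ring $\Z[N]$. The kernel of $G(K,r)\longrightarrow\Gamma$ is the group of translations by the elements of a $K^*$-invariant ideal $J$ of $\Z[N]$. The group $\Gamma$ acts regularly, by affine maps, on $M=\Z[N]/J$.

Since $\Gamma$ is periodic, a positive power of a generator $x$ of $G(K,r)$ lies in this kernel. So $J$ contains an element $u$ of non-zero augmentation. Suppose that a complex character $\chi$ of $N$ vanishes on $J$. Then so do the characters $z\mapsto\chi(az)$, for $a\in K^*$. Since $K$ is infinite and $\ker\chi$ has finite index, one of them is trivial on the support of $u$, a contradiction. As $N$ is periodic, every maximal ideal of $\mathbb C[N]$ is the kernel of a character. Hence $J$ generates $\mathbb C[N]$, so $J$ contains a positive integer. Thus $M=M_p\oplus M_{p'}$ has finite exponent.

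The group $\Gamma$ acts affinely on the quotients $M_{p'}$ and $M_p$ of $M$. Let $S$ and $T$ be the respective stabilizers of $0$. Then $S$ acts regularly on $M_p$, $T$ acts regularly on $M_{p'}$, and $\Gamma=TS$. By averaging over an orbit, an element of order prime to $p$ fixes a point of $M_p$, and an element of order $p$ fixes a point of $M_{p'}$. Hence $S\subseteq N$ and $T\cap N=1$, and therefore $S=N$.

Since $N$ is normal, it acts trivially on $M_{p'}$. So $M_{p'}$ is a cyclic group of finite exponent. But $|M_{p'}|=[\Gamma:N]$ is infinite, a contradiction.
\end{proof}

\section{Highly transitive solutions and structure groups}\label{high}

Until the end of the proof of Proposition~\ref{key}, $H$ is a countable group and $Y$ is a countable set, possibly empty. We assume that $H$ acts freely on $\Z^{(Y)}$ through a homomorphism $H\longrightarrow\Aff(Y)$. We shall enlarge this action to a regular action of $H*F_4$. Two of the four new generators are introduced at once, and the other two are constructed by finite approximations.

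Let $G=H*\gr(t_1)*\gr(t_2)$, where $t_1,t_2$ have infinite order. Let $\mathcal T$ be the Bass-Serre tree \cite{Se} with vertex set $G/H$ and base vertex $o=H$. It has an edge from $go$ to $gt_io$ for every $g\in G$ and $i=1,2$. The group $G$ acts freely on the edges, without inversions.

Let $L_i$ be the path through the vertices $t_i^jo$, $j\in\Z$. By a \emph{line} we mean a translate of $L_1$ or of $L_2$. Every edge lies on exactly one line. Moreover, $gL_j=L_i$ if and only if $j=i$ and $g\in\gr(t_i)$.

Consider the $H$-module
$$W_o=\Z e\oplus\Z^{(Y)}\oplus\bigoplus_{n\geq1}\Z[H]c_n.$$
Here the summands $\Z[H]c_n$ are free, and $H$ acts linearly on $\Z e\oplus\Z^{(Y)}$ so that the map $u\mapsto e+u$ is equivariant for the given affine action. The induced module is
$$W=\Z[G]\otimes_{\Z[H]}W_o=\bigoplus_{v\in G/H}W_v,\qquad W_{go}=gW_o.$$
For $f\in W$, let $f_v$ be its component in $W_v$, and let $\supp f=\{v\mid f_v\neq0\}$. We say that $f$ \emph{involves} $c_n$ if it has a non-zero projection on the direct summand $\Z[G]c_n$.

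Let $\varepsilon\colon W\longrightarrow\Z$ be the $G$-invariant homomorphism with $\varepsilon(e)=1$ that vanishes on $Y$ and on all $c_n$. Put $V=\varepsilon^{-1}(1)$ and
$$X=GY\cup\bigcup_{n\geq1}Gc_n\cup G(t_1e-e)\cup G(t_2e-e).$$

\begin{lemma}\label{basis}
The set $X$ is a basis of $\ker\varepsilon$, and $G$ acts freely on $V$.
\end{lemma}

\begin{proof}
The set $GY\cup\bigcup_nGc_n$ is linearly independent. Modulo its span, $W$ is the group of $0$-chains of $\mathcal T$, and the elements $g(t_ie-e)$ are the boundaries of the edges. Since $\mathcal T$ is a tree, these boundaries form a basis of the $0$-chains of degree zero. The first assertion follows.

If $g\in G$ fixes $f\in V$, then $g$ permutes the finite non-empty set $\supp f$, and so it fixes a vertex. After a conjugation we may assume that $g\in H$. The projection from $V=e+\Z^{(X)}$ to $e+\Z^{(Y)}$ that kills $X\setminus Y$ is $H$-equivariant. Hence $g$ fixes a point of $e+\Z^{(Y)}$, and $g=1$.
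\end{proof}

We identify $V$ with $\Z^{(X)}$ by taking $e$ as the origin. Then $G$ is a subgroup of $\Aff(X)$. Put
$$O_i=\{t_i^j(t_ie-e)\mid j\in\Z\}\subseteq X,\qquad M_i=\bigoplus_{j\in\Z}\Z t_i^je=\Z e\oplus\Z^{(O_i)}.$$
Note that $O_1\cap O_2=\emptyset$ and
\begin{equation}\label{indep}
M_i\cap\Z^{(X\setminus O_i)}=0.
\end{equation}
For a line $\ell=gL_i$, let $M_\ell=gM_i$ and $\supp_\ell f=\{v\mid f_v\notin M_\ell\}$. Then
$$\supp_\ell f\subseteq\supp f\subseteq\ell\cup\supp_\ell f,\qquad \supp_{h\ell}(hf)=h\supp_\ell f\quad(h\in G).$$

We write $p_1,q_1,p_2,q_2$ for $c_1,c_2,c_3,c_4$. A \emph{state} consists of finite sets $A_i\subseteq X\setminus O_i$ and injective maps $\alpha_i\colon A_i\longrightarrow X\setminus O_i$, for $i=1,2$, such that $p_i\in A_i$ and $\alpha_i(p_i)=q_i$. A state defines partial maps $a_1,a_2$ of $V$ by
\begin{equation}\label{ai}
a_i(m+w)=m+q_i+\alpha_i(w),\qquad m\in M_i\cap V,\quad w\in\Z^{(A_i)}.
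\end{equation}
Thus $a_i$ is affine, and its linear part is the identity on $O_i$ and $\alpha_i$ on $A_i$. The state is \emph{good} if the orbit graph of $G$ and $a_1,a_2$ is a forest.

\begin{lemma}\label{extend}
\begin{enumerate}[(a)]
\item The state with $A_i=\{p_i\}$ is good.
\item Consider a good state and $x\in X\setminus O_i$. Let $c=c_n$ be such that $Gc$ contains neither $x$ nor a point of any $A_j\cup\alpha_j(A_j)$. If $x\notin A_i$, then setting $\alpha_i(x)=c$ gives a good state. If $x\notin\alpha_i(A_i)$, then setting $\alpha_i(c)=x$ gives a good state.
\end{enumerate}
\end{lemma}

\begin{proof}
(b) In the first case, the only ends that involve $c$ are the new targets, and their projections on $\Z[G]c$ are non-zero multiples of $c$. An element of $G$ that maps one of them to another fixes $c$, so it is trivial. Hence the new targets are free. In the second case the same argument applies to the new sources.

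(a) The edges have source $m+np_i$ and target $m+(n+1)q_i$. By the argument above, the sources with $n\neq0$ are free. Once these edges are deleted, the remaining targets $m+q_i$ are free.
\end{proof}

\begin{lemma}\label{tuples}
Let $(x_1,\dots,x_d)$ and $(y_1,\dots,y_d)$ be tuples of distinct elements of $X$. Every good state has a good extension in which, for some $g,g',g''\in G$,
$$\alpha_2(g'x_j)=g\,\alpha_1(g''y_j)\quad\mbox{for }j=1,\dots,d.$$
\end{lemma}

\begin{proof}
For large $k$, the supports of the points $t_2^ky_j$ are far from $L_1$, so these points are not in $O_1\cup A_1$. Using Lemma~\ref{extend}, put $\alpha_1(t_2^ky_j)=z_j$. Here $z_1,\dots,z_d$ are distinct elements $c_n$, chosen so that their orbits contain none of the $x_j$, none of the $y_j$ and no point used before.

Choose $R$ such that all points of the sets $A_i\cup\alpha_i(A_i)$ of the resulting good state are supported within distance $R$ of $o$. Choose $l>2R$ such that no $t_1^lx_j$ lies in $O_2\cup A_2$. Put $g=t_1^lt_2$ and $\alpha_2(t_1^lx_j)=gz_j$.

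A new target has the form $f=m+w+gz$, where $m\in M_2\cap V$, $w\in\Z^{(\alpha_2(A_2))}$ for the previous set $A_2$, and $z$ is a non-zero combination of the $z_j$. Suppose that $f=hf_1$ for an end $f_1$ and some $h\in G$. Then $f_1$ involves some $z_j$. So either $f_1$ is a new target and $h=1$, or $f_1$ is a target of $a_1$ and $h=g$.

In the second case $\supp f$ lies within distance $R$ of $gL_1$. However, $m+w\neq0$, so $\supp f$ has a vertex within distance $R$ of $L_2$. This is impossible, because the distance between $L_2$ and $gL_1$ is $l+1$. Hence the new targets are free.
\end{proof}

The next lemma is the main step. It joins two components of the graph without introducing a new generator.

\begin{lemma}\label{join}
Let $\delta\in\{1,-1\}$, and let $x_i\in X\setminus O_i$ for $i=1,2$. Every good state has a good extension in which the orbits of $e+\delta x_1$ and $e+\delta x_2$ lie in the same component.
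\end{lemma}

\begin{proof}
We may assume that they lie in different components. The inverse of $a_i$ is the map $m+w\mapsto m-p_i+\alpha_i^{-1}(w)$, for $w\in\Z^{(\alpha_i(A_i))}$, and it defines the same graph. If $\delta=-1$, we replace $a_i$ and $\alpha_i$ by their inverses and interchange $p_i$ and $q_i$. So in both cases
$$a_i(m+w)=m+\delta q_i+\alpha_i(w),\qquad\alpha_i(p_i)=q_i.$$

Choose $R\geq1$ such that the ball $B$ of radius $R$ about $o$ contains the supports of $x_1$, $x_2$ and all points of the sets $A_i\cup\alpha_i(A_i)$. Let $k=10R$ and $i'=3-i$. Put $g_i=t_i^kt_{i'}^{-k}$, so that $g_2=g_1^{-1}$. We extend the state by
$$\alpha_i(t_i^kx_i)=g_iq_{i'}\qquad(i=1,2).$$
This is again a state: the new points are not in $O_i$, and their supports are disjoint from $B$. We keep the notation $A_i$ for the old sets. The new edges of $a_i$ have
\begin{equation}\label{newedges}
\mbox{source }\; m+w+nt_i^kx_i\quad\mbox{ and target }\; m+w'+ng_iq_{i'},
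\end{equation}
where $m\in M_i\cap V$, $w\in\Z^{(A_i)}$, $n\neq0$ and $w'=\delta q_i+\alpha_i(w)$.

If $f$ is an end of an edge of $a_i$, then $\supp_{L_i}f$ is contained in
\begin{itemize}
\item $B$, if the edge is old;
\item $B\cup t_i^kB$, if $f$ is a new source;
\item $B\cup\{g_io\}$, if $f$ is a new target.
\end{itemize}
In the last case we call $g_io$ the \emph{far vertex} of $f$. The component of $f$ at this vertex is $ng_iq_{i'}$. The far vertex has distance $2k$ from $o$, and the path from it to $L_i$ consists of $k$ edges of the line $t_i^kL_{i'}$. In all cases, every vertex of $\supp f$ other than a far vertex is within distance $R$ of $L_i$.

We shall also use the following property of trees.
\begin{quote}
$(*)$ If two vertices are within distance $R$ of a line $\ell$, then all but at most $2R$ edges of the path between them lie on $\ell$.
\end{quote}

In the two claims below, $f$ is an end of a new edge of $a_1$, written as in (\ref{newedges}). We suppose that $f=hf_1$, where $h\in G$ and $f_1$ is an end of an edge of $a_j$, and we put $\ell=hL_j$. By symmetry, the claims also hold with the indices $1$ and $2$ interchanged.

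\medskip
\noindent{\it Claim 1. If $f$ is a source and $w$ is a non-zero multiple of $p_1$, then $f$ is free.}
\smallskip

By (\ref{indep}), $\supp_{L_1}f$ consists of $o$ and a non-empty subset of $t_1^kB$. Let $v$ be a vertex in this subset.

Suppose that $\ell\neq L_1$. The path from $o$ to $v$ has at least $k-R$ edges on $L_1$. By $(*)$, one of $o,v$ has distance more than $R$ from $\ell$. So $f_1$ is a new target, and $h$ maps its far vertex to $o$ or to $v$. The component $f_o$ involves $p_1$. Hence $o$ is not the image of the far vertex, and $o\in\supp_\ell f$. Therefore $o\in hB$ and $v=hg_jo$. This gives $d(o,v)\geq2k-R$, whereas $d(o,v)\leq k+R$, a contradiction.

Thus $\ell=L_1$, so $j=1$ and $h\in\gr(t_1)$. The set $\supp_{L_1}f_1=h^{-1}\supp_{L_1}f$ has diameter more than $2R$ and lies within distance $R$ of $L_1$. So $f_1$ is a new source, and this set meets both $B$ and $t_1^kB$. The two parts have diameter at most $2R$ and are at least $8R$ apart. Since $h$ is a translation along $L_1$, it cannot interchange them. So $h$ maps the part in $t_1^kB$ into $t_1^kB$. Hence $n_1ht_1^kx_1\equiv nt_1^kx_1$ modulo $M_1$, for some $n_1\neq0$. By (\ref{indep}), $hx_1=x_1$. As $\supp x_1$ is finite, $h=1$. This proves Claim~1.

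\medskip
\noindent{\it Claim 2. Suppose that $f$ is a target with $w'\neq0$, and that $f_1$ is a different end. Then $f_1$ is the target of a new edge of $a_2$, and the sources of the two edges are
$$t_1^ke+(n_1-\delta)p_1+nt_1^kx_1\quad\mbox{ and }\quad t_2^ke+(n-\delta)p_2+n_1t_2^kx_2,$$
for some $n_1\neq0$.}
\smallskip

By (\ref{indep}), there is a vertex $v\in B\cap\supp f$. The path $P$ from $v$ to $g_1o$ reaches $L_1$ after at most $R$ edges. It then follows $L_1$ for at least $k-R$ edges, and it ends with $k$ edges of $t_1^kL_2$. By $(*)$, the vertices $v$ and $g_1o$ are not both within distance $R$ of $\ell$. So $f_1$ is a new target, say $f_1=m_1+w_1'+n_1g_jq_{j'}$, and $hg_jo$ is $g_1o$ or $v$.

If $hg_jo=g_1o$, then $n_1hg_jq_{j'}=ng_1q_2$. This gives $j=1$ and $h=1$, so $f_1$ is the same end as $f$, contrary to the assumption.

Hence $hg_jo=v$, and $g_1o$ is within distance $R$ of $\ell$. It follows that $P$ starts with at least $k-R$ edges of the path from $v$ to $\ell$. These edges lie on the line $ht_j^kL_{j'}$, and one of them lies on $L_1$. So $ht_j^kL_{j'}=L_1$. Thus $j=2$ and $ht_2^k=t_1^s$ for some $s\in\Z$, and $\ell=t_1^sL_2$. If $s\neq k$, then $g_1o$ has distance more than $k$ from $\ell$. So $s=k$ and $h=g_1$. The equality $f=hf_1$ now reads
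$$m+w'+ng_1q_2=g_1m_1+g_1w_1'+n_1q_1.$$
Here $m$ is supported on $L_1$, which does not meet $g_1B$. Also, $g_1m_1$ is supported on $t_1^kL_2$, which does not meet $B$. Comparing the components in $B$, we get $w'-n_1q_1\in M_1$. So $w'=n_1q_1$, by (\ref{indep}). The components in $g_1B$ give $w_1'=nq_2$ in the same way.

Therefore $m=g_1m_1$ is supported on $L_1\cap t_1^kL_2=\{t_1^ko\}$. Since $\varepsilon(m)=1$, we get $m=t_1^ke$ and $m_1=t_2^ke$. As $\alpha_i(p_i)=q_i$, the sources are as stated. This proves Claim~2.

\medskip
Now delete the new edges (\ref{newedges}) in which $w$ is a non-zero multiple of $p_i$. By Claim~1, they lie on no cycle. All remaining new edges have $w'\neq0$, since $w'=0$ means that $w=-\delta p_i$. By Claim~2, their targets are free in the remaining graph, except for the two edges given by $n=n_1=\delta$. Delete the new edges with a free target as well.

The two edges that are left have the sources $t_1^k(e+\delta x_1)$ and $t_2^k(e+\delta x_2)$. Their targets lie in one orbit, because
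$$t_1^ke+\delta q_1+\delta g_1q_2=g_1(t_2^ke+\delta q_2+\delta g_2q_1).$$
By Claim~2, this orbit contains no old end. So what is left is the old forest together with a path of length two that joins two different components. Hence the new state is good, and it has the required property.
\end{proof}

\begin{proposition}\label{key}
There is a subgroup $E\cong H*F_4$ of $\Aff(X)$ that acts regularly on $\Z^{(X)}$ and whose group of linear parts is highly transitive on $X$. The factor $H$ leaves $Y$ and $\Z^{(Y)}$ invariant, and it acts on them in the given way.
\end{proposition}

\begin{proof}
The set $X$ is countable. Starting from Lemma~\ref{extend}(a), we construct an increasing sequence of good states in which the following tasks are all carried out.
\begin{enumerate}[(1)]
\item Every point of $X\setminus O_i$ enters the domain and the image of $\alpha_i$. This is possible by Lemma~\ref{extend}(b).
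\item Lemma~\ref{tuples} is applied to every pair of tuples of distinct elements of the same length.
\item For every $x\in X$ and $\delta=\pm1$, the orbit of $e+\delta x$ is joined to that of $e$. To do this, choose $i$ with $x\notin O_i$, and let $i'=3-i$. By (\ref{ai}), $a_{i'}(e)=e+q_{i'}$ and $a_{i'}(e-p_{i'})=e$. So we apply Lemma~\ref{join} with $x_i=x$, taking $x_{i'}=q_{i'}$ if $\delta=1$ and $x_{i'}=p_{i'}$ if $\delta=-1$.
\end{enumerate}
In the limit, $a_1$ and $a_2$ are elements of $\Aff(X)$, by (1), and the orbit graph is a forest. By Lemmas~\ref{basis} and~\ref{forest}, the group $E=\gr(G,a_1,a_2)$ is isomorphic to $H*F_4$ and acts freely on $V$. Its group of linear parts is highly transitive by (2).

By (3), the orbit $Ee$ contains $e\pm x$ for every $x\in X$. If $g\in E$ has linear part $\alpha$, then $g(e)\pm x=g(e\pm\alpha^{-1}(x))$ also lies in $Ee$. Hence $Ee=V$. The last assertion holds by the definition of $W_o$.
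\end{proof}

We can now prove the main results. Note that $H*F_4$ has no non-trivial abelian normal subgroup.

\begin{theorem}\label{main}
The following conditions are equivalent for a countable group $H$.
\begin{enumerate}[(i)]
\item $H$ acts freely on a CAT(0) cube complex.
\item $H$ embeds in the structure group of a solution of the YBE.
\item There is a countable highly transitive solution $(X,r)$ of the YBE such that $G(X,r)\cong\G(X,r)\cong H*F_4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii). A structure group $G(X,r)$ acts freely on $\Z^{(X)}$, so (ii) implies (i) by Lemma~\ref{cubes}(a). Assume (i). By Lemma~\ref{cubes}(b), Proposition~\ref{key} applies to $H$. Then (iii) follows from Lemma~\ref{regular} and the comment after it.
\end{proof}

\begin{theorem}\label{embedding}
Every finite or countable solution $(Y,s)$ of the YBE is a subsolution of a countable highly transitive solution $(X,r)$ such that
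$$G(X,r)\cong\G(X,r)\cong G(Y,s)*F_4.$$
\end{theorem}

\begin{proof}
Apply Proposition~\ref{key} to the regular action of $H=G(Y,s)$ on $\Z^{(Y)}$, and let $(X,r)$ be the solution given by Lemma~\ref{regular}. For $y\in Y$, the element of $E$ that maps $0$ to $y$ is the generator $y$ of $H$. So $\sigma_y$ leaves $Y$ invariant and restricts to the corresponding map of $(Y,s)$. Hence $r$ restricts to $s$ on $Y\times Y$.
\end{proof}

\begin{corollary}
\begin{enumerate}[(a)]
\item Every free group of finite rank at least $4$ is the structure group of a highly transitive solution.
\item Every finite solution embeds in a highly transitive solution with a finitely presented structure group.
\item There is a finitely presented structure group that contains an infinite simple group.
\item There are $2^{\aleph_0}$ pairwise non-isomorphic countable highly transitive solutions.
\end{enumerate}
\end{corollary}

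\begin{proof}
Part (b) follows from Theorem~\ref{embedding}. For the other parts we use Theorem~\ref{main}. In (a), take $H$ free. In (c), take a finitely presented torsion-free simple group of Burger and Mozes \cite{BM}, which acts freely on a product of two trees. In (d), take the free product of the groups $\Z^n$, $n\in S$, for $S\subseteq\{2,3,\dots\}$. It acts freely on the universal cover of a wedge of tori. The ranks of the maximal abelian subgroups of $H*F_4$ determine $S$.
\end{proof}

\section{Solvable primitive solutions}\label{solv}

Consider the germs at $+\infty$ of the real functions obtained from the variable $t$ and rational constants by field operations, exponentials, and logarithms of positive germs. By Hardy's theorem \cite{Ha}, each of these germs is zero, eventually positive or eventually negative. So they form a countable field $K$, and every non-zero element of $K$ has the form $\pm\exp(u)$ with $u\in K$. The shift $\tau\colon f(t)\mapsto f(t+1)$ is an automorphism of $K$ that commutes with $\exp$.

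For $y=(y_1,y_2)\in K^2$ and $u\in K$, put
$$J(y)=(\tau(y_2),-\tau(y_1)),\quad D_u(y)=(\exp(u)y_1,\exp(-u)y_2),\quad Q(y)=\frac{t+1}{t}\,y_1y_2.$$
Without the factor $D_{Q(x)}$, the operation below gives a linear solution of the kind studied in \cite{BKSV,ESS}. It is this factor that makes the solution primitive.

\begin{theorem}\label{solvable}
The operation
$$x\cdot y=JD_{Q(x)}(y+t^{-1}x)$$
defines a primitive solution $(X,r)$ of the YBE on the countably infinite set $X=K^2$. The group $\G(X,r)$ is solvable, of derived length at most $3$.
\end{theorem}

\begin{proof}
The maps $y\mapsto x\cdot y$ are bijective. The maps $D_u$ are $K$-linear and preserve the product $y_1y_2$. Furthermore,
$$D_uJ=JD_{-\tau^{-1}(u)},\quad t^{-1}J(y)=J((t-1)^{-1}y),\quad -\tau^{-1}(Q(J(y)))=\frac{t}{t-1}\,y_1y_2.$$
Hence
\begin{align*}
(x\cdot y)\cdot(x\cdot z)&=JD_{Q(x\cdot y)}JD_{Q(x)}\Bigl(z+\frac{x}{t}+\frac{1}{t-1}\Bigl(y+\frac{x}{t}\Bigr)\Bigr)\\
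&=J^2D_u\Bigl(z+\frac{x+y}{t-1}\Bigr),
\end{align*}
where
\begin{align*}
u&=\frac{t+1}{t}\,x_1x_2+\frac{t}{t-1}\Bigl(y_1+\frac{x_1}{t}\Bigr)\Bigl(y_2+\frac{x_2}{t}\Bigr)\\
&=\frac{t(x_1x_2+y_1y_2)+x_1y_2+x_2y_1}{t-1}.
\end{align*}
This is symmetric in $x$ and $y$, so (\ref{cycle}) holds.

The map $x\mapsto D_{Q(x)}(x)$ has the inverse $x\mapsto D_{-Q(x)}(x)$. Since $x\cdot x=J((1+t^{-1})D_{Q(x)}(x))$, the map $x\mapsto x\cdot x$ is bijective. Thus we have a solution.

The group $\G=\G(X,r)$ contains $\sigma_0^{-1}=J$. If $x_1x_2=0$, then $J^{-1}\sigma_x^{-1}$ is the translation by $t^{-1}x$. So $\G$ contains the group $N$ of all translations of $K^2$. Since $Q$ is surjective, $\G$ also contains the abelian group $D=\{D_u\mid u\in K\}$. Therefore $\G=ND\gr(J)$, and $1\lhd N\lhd ND\lhd\G$ is a series with abelian factors.

A block $P$ that contains $0$ is an additive subgroup of $K^2$, invariant under $J$ and $D$. Suppose that $0\neq(a,b)\in P$. Applying $J$ if necessary, we may assume that $a\neq0$. Then
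$$(3a,0)=2D_{\log2}(a,b)-(a,b)\in P.$$
Applying the maps $\pm D_u$, we get $K\times0\subseteq P$. Applying $J$, we get $P=K^2$. So $\G$ is primitive.
\end{proof}

\end{document}
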